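# Spin models from Hadamard matrices whose index cannot be lowered

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikuta and Munemasa constructed spin models of every even index from any Hadamard matrix. We show that their link invariants are already obtained from spin models of index at most 2. We then give a more general construction. For every even $m$ and every Hadamard matrix of order greater than 4, it produces families of spin models of index $m$ with arbitrarily many continuous parameters. When $m$ is a power of 2, a generic member is not a tensor product of any smaller matrices, and no spin model of smaller index has the same link invariant. For $m=2^s\ge4$, the least size of a spin model of index $m$ with the latter property is exactly $2m$. We also settle the four cases left open by Ikuta and Munemasa.

## 1. Introduction

A *spin model* [Jo, KMW] on a set $X$ of size $n$ is a matrix $W:X\times X\to\mathbb C^*$ such that, for all $\alpha,\beta,\gamma\in X$,

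$$\sum_{x}\frac{W(\alpha,x)}{W(\beta,x)}=n\delta_{\alpha\beta},\tag{II}$$

$$\sum_{x}\frac{W(\alpha,x)W(\beta,x)}{W(\gamma,x)}=D\,\frac{W(\alpha,\beta)}{W(\alpha,\gamma)W(\gamma,\beta)},\tag{III}$$

where $D^2=n$. It defines an invariant $Z_W$ of oriented links. By [JN, Proposition 2], $W^TW^{-1}$ is a permutation matrix. Its order is the *index* of $W$.

Different spin models can have the same invariant. We define the **essential index** of $W$ to be the least index of a spin model $\widetilde W$ with $Z_{\widetilde W}=Z_W$. We call $W$ **indecomposable** if no relabelling of $X$ turns it into $W_1\otimes W_2$, where $W_1,W_2$ are arbitrary square matrices of size greater than 1.

### Previous results

Let $H$ be a real Hadamard matrix of order $r$, indexed by a set $Y$. Choose $u$ with $(u^2+u^{-2})^2=r$ if $r\ge2$, and with $u^4=1$ if $r=1$. Let $A=u^3I-u^{-1}(J-I)$ be the Potts model on $Y$, and put

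$$V_{00}=V_{11}=A,\qquad V_{01}=H,\qquad V_{10}=H^T,$$

with subscripts read modulo 2.

Nomura [N] constructed symmetric spin models from these blocks. Jaeger and Nomura [JN] constructed models of index 2 whose invariants depend nontrivially on orientation, so that their essential index is 2. They also showed that models of odd index have essential index 1, and they expected new models whose index is a power of 2.

For even $m$, Ikuta and Munemasa [IM, Theorem 1.1] proved that the following are spin models on $\{0,\dots,m-1\}^2\times Y$:

$$W_{H,u,a}\big((i,\ell,x),(j,\ell',y)\big)=a^{2m(\ell-\ell')(i-j)+(i-j)^2+m(i-j)}\,V_{ij}(x,y),$$

$$W'_{H,u,b}\big((i,\ell,x),(j,\ell',y)\big)=\eta^{(\ell-\ell')(i-j)}\,b^{(i-j)^2}\,V_{ij}(x,y).$$

Here $a$ and $\eta$ are roots of unity of orders $2m^2$ and $m$, and $b^{m^2}=1$. Both models have size $m^2r$. The first has index $m$ and the second is symmetric.

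For $m$ a power of 2 and $r>4$, they showed that $W_{H,u,a}$ is not a tensor product of smaller models from their list of known ones [IM, Theorem 1.2]. That list consists of the Potts models, the abelian group models [BBJ], Jaeger's Higman–Sims model [J1], and the two families above. I know of no earlier spin model shown to have essential index greater than 2.

### New results

Theorem 3.1 below is a construction containing both families of [IM]. Its main consequence is the following.

**Theorem A.** *Let $m=2^sm'$ with $s\ge1$ and $m'$ odd, let $k\ge1$, and let $H$ be any Hadamard matrix of order $r>4$. From $H$ one obtains an explicit family of spin models $W_\tau$, $\tau\in(\mathbb C^*)^{2^k}$, of index $m$ and size $2\cdot4^k\,mr$, with these properties.*

1. *The map $\tau\mapsto Z_{W_\tau}$ is finite-to-one.*
2. *For almost all $\tau$, every spin model with the same invariant as $W_\tau$ has index divisible by $2^s$, and the essential index of $W_\tau$ is $2^s$.*
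3. *For almost all $\tau$, $W_\tau$ is indecomposable if and only if $m$ is a power of $2$.*

**Theorem B.** *The essential indices of spin models are exactly the powers of $2$. For $m=2^s\ge4$, the least size of a spin model of essential index $m$ is $2m$. It is attained by the indecomposable circulant spin models*

$$W(g,h)=c\,\zeta^{(g-h)^2+2(g-h)}\,z^{(-1)^{g-h}}\qquad(g,h\in\mathbb Z_{2m}),$$

*where $\zeta=\exp(2\pi\sqrt{-1}/4m)$, $z\in\mathbb C^*$, $|z|\ne1$, and $c$ is a normalizing constant.*

Part 1 of the next theorem shows that these invariants are new when $4\mid m$. Parts 2 and 3 settle all four cases left open at the end of [IM].

**Theorem C.**

1. *Every tensor product of models in the list of [IM] has essential index at most $2$. If $4\mid m$, then $W_{H,u,a}$ has the same invariant as a symmetric spin model.*
2. *For $r\le2$, both $W_{H,u,a}$ and $W'_{H,u,b}$ are abelian group models.*
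3. *If $m$ is not a power of $2$, both models are decomposable. If $m$ is a power of $2$, they are indecomposable exactly in the following cases. The row $r=4$ is from [IM, §6].*

| | $W_{H,u,a}$ | $W'_{H,u,b}$ |
|---|---|---|
| $r=1$ | always | $(bu)^m=1$ |
| $r=2$ | $m=2$ | $m=2$ |
| $r=4$ | never | never |
| $r>4$ | always | $b^{2m}=1$ |

The new ingredient is a Gauss sum concentrated on a *nonzero* coset of a subgroup. This allows free parameters, and the parameters prevent the index from being lowered. The smallest instance, on $\mathbb Z_4$, is the known symmetric one-parameter "square" model [J1, dlH]; see [J2] for related constructions. The use of absolute values of entries to restrict tensor factors comes from [IM]. All distinctions between invariants below are made on two-component links, and no claim is made about new invariants of knots.

## 2. Preliminaries

If a matrix satisfies (II), and satisfies (III) with some nonzero constant $D'$, then multiplying it by $c$ replaces $D'$ by $c^2D'$. So a scalar multiple is a spin model, with either prescribed sign of $D=\pm\sqrt n$. Taking $\beta=\gamma$ in (III) shows that a spin model has constant diagonal, which we denote by $\mu$.

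We recall the invariant of [KMW]. Take a connected oriented link diagram, checkerboard coloured, with writhe $w$ and $v$ black regions. A state assigns an element of $X$ to each black region. At a crossing, the overstrand arrives along one black corner, labelled $x$, and leaves along the other, labelled $y$. The crossing has weight $W(x,y)$ or $W(y,x)^{-1}$, chosen as follows.

- If the black corners are the *in-corner* and *out-corner* (between the two incoming strands and between the two outgoing strands), positive crossings have weight $W(x,y)$.
- Otherwise, negative crossings have weight $W(x,y)$.

Then

$$Z_W=\mu^{-w}D^{-v}\sum_{\text{states}}\ \prod_{\text{crossings}}\text{weight}.$$

The unknot has value $D$, so $Z_W$ determines $n$. Also $Z_{W_1\otimes W_2}=Z_{W_1}Z_{W_2}$.

Consider the diagram of the $(2,2N)$ torus link with two black regions and all $2N$ weights of the form $W(x,y)$. Let $L_N$ have parallel strands, and let $L'_N$ be obtained by reversing one component. In $L_N$ all overstrands run from the same black region to the other. In $L'_N$ their directions alternate. Hence

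$$Z_W(L_N)=\frac{\mu^{2N}}n\sum_{\alpha,\beta}W(\alpha,\beta)^{2N},\qquad Z_W(L'_N)=\frac{\mu^{-2N}}n\sum_{\alpha,\beta}\big(W(\alpha,\beta)W(\beta,\alpha)\big)^N.\tag{1}$$

The next two lemmas belong to the theory developed in [JN, J3, IN]. We include proofs in the form we need.

**Lemma 2.1.** *Let $W,\widetilde W$ be spin models on $X$ with the same $D$. If $\widetilde W(x,y)=\lambda f(x)W(x,y)f(y)^{-1}$ for some $\lambda\in\mathbb C^*$ and $f:X\to\mathbb C^*$, then $Z_{\widetilde W}=Z_W$.*

*Proof.* As in [J3], use the classical fact that every oriented link has a connected special diagram, that is, one whose Seifert circles bound exactly the white regions. Every black corner is then an in-corner or an out-corner, and the two kinds alternate around each black region.

Passing to $\widetilde W$ multiplies the weight of a crossing of sign $\pm1$ by $\lambda^{\pm1}f(x_{\rm in})/f(x_{\rm out})$. The factors $f$ cancel around each region. The remaining factor $\lambda^w$ cancels because $\widetilde\mu=\lambda\mu$. ∎

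**Lemma 2.2.** *Let $W$ be a spin model of size $n$ and index $m=2^sm'$, with $m'$ odd.*

1. *The index is the least $j\ge1$ such that $W(x,y)^j=W(y,x)^j$ for all $x,y$.*
2. *If $m$ is even, then $n\ge2m$.*
3. *Some spin model of index $2^s$ has the same invariant as $W$.*

*Proof.* Fix $\gamma$ and put $f(x)=W(x,\gamma)/W(\gamma,x)$. The left side of (III) is symmetric in $\alpha,\beta$, so $W(y,x)=W(x,y)f(y)/f(x)$.

There is a permutation $\sigma$ of order $m$ with $W(\sigma x,y)=W(y,x)$. Applying this twice gives $W(\sigma x,\sigma y)=W(x,y)$. Thus $f\circ\sigma=\kappa f$ for a constant $\kappa$. By induction,

$$W_j(x,y):=W(x,y)\Big(\frac{f(y)}{f(x)}\Big)^j=\kappa^{j(j-1)/2}\,W(\sigma^jx,y).\tag{2}$$

If $\sigma^j$ fixes a point, (2) shows that $f^j$ is constant. If $f^j$ is constant, rows $x$ and $\sigma^jx$ are proportional for all $x$. Since $W$ is invertible by (II), this forces $\sigma^j=1$. This proves part 1, and shows that every cycle of $\sigma$ has length $m$. In particular $m\mid n$.

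If $n=m$, then $\sigma$ is a single cycle, so $\kappa$ has order $m$. Equation (2) with $j=m$ gives $\kappa^{m(m-1)/2}=1$, which is false for even $m$. This proves part 2.

By (2) and the $\sigma$-invariance of $W$, the matrix $W_j$ satisfies (II), and satisfies (III) with constant $\kappa^{j(j-1)/2}D$. By Lemma 2.1, a multiple of $W_j$ is a spin model with invariant $Z_W$. Moreover,

$$W_j(y,x)/W_j(x,y)=(f(y)/f(x))^{1-2j}.$$

Taking $2j-1=m'$ and using part 1 proves part 3. ∎

We also need the identities of [JN, §5.1], in the form used in [IM, §3].

**Lemma 2.3.** *Put $d=-u^2-u^{-2}$ if $r\ge2$, and $d=u^2$ if $r=1$. For $p_1,p_2,p_3\in\mathbb Z_2$ and $p_0=p_1+p_2+p_3$,*

$$\sum_{y\in Y}\frac{V_{p_1p_0}(x_1,y)V_{p_2p_0}(x_2,y)}{V_{p_3p_0}(x_3,y)}=d\,\frac{V_{p_1p_2}(x_1,x_2)}{V_{p_1p_3}(x_1,x_3)V_{p_3p_2}(x_3,x_2)}.$$

*Proof.* If $p_1=p_2=p_3$, this is (III) for the Potts model. Otherwise exactly one of $p_1,p_2,p_3$ equals $p_0$, and the claim has the form

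$$\sum_yA(x,y)^{\pm1}M(y,x')M(y,x'')=d\,M(x,x')M(x,x'')A(x',x'')^{\mp1}$$

with $M\in\{H,H^T\}$. For $r=1$ this is immediate. For $r\ge2$ it follows from $M^TM=d^2I$ and $A(x,y)^{\pm1}=-u^{\mp1}-u^{\pm1}d\,\delta_{xy}$. ∎

## 3. The construction

Let $G$ be a finite abelian group. A *quadratic function* is a map $t:G\to\mathbb C^*$ such that

$$\langle g,h\rangle=\frac{t(g+h)}{t(g)t(h)}$$

is a nondegenerate bicharacter. Then $t(0)=1$ and $|t|=1$, and $\chi(g)=t(g)/t(-g)$ is a character. The Gauss sum $\Gamma=\sum_gt(g)$ is nonzero, since

$$|\Gamma|^2=\sum_gt(g)\sum_h\langle g,h\rangle=|G|.$$

The *abelian group models* of [BBJ] are the spin models $c\,t(g-h)$.

Write $B^\perp$ for the annihilator of a subgroup $B$. Fix a subgroup $C$ with

$$2G\subseteq C,\qquad C^\perp\subseteq C.$$

Let $E=G/C$, an elementary abelian 2-group, and write $\bar g$ for the class of $g$. Since $t$ restricts to a character of $C^\perp$, there is a unique $e\in E$ with

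$$t(z)\langle z,e\rangle=1\qquad\text{for all }z\in C^\perp.\tag{3}$$

Choose a function $\tau:E\to\mathbb C^*$ and a homomorphism $\phi:E\to\mathbb Z_2$ such that

$$\tau(i)\tau(i+e)=1\quad(i\in E),\qquad \phi(e)=0.\tag{4}$$

We also regard $\tau$ and $\phi$ as functions on $G$. If $e\ne0$, then $\tau$ has $|E|/2$ free complex parameters.

**Theorem 3.1.** *Let $D^2=|G|r$ and $c^2\Gamma d=D$. Then*

$$W\big((g,x),(h,y)\big)=c\;t(g-h)\;\tau(g-h)\;V_{\phi(g)\phi(h)}(x,y)\tag{5}$$

*is a spin model on $X=G\times Y$. Its index is the order of $\chi$.*

*Proof.* **Condition (II).** Take rows $(g_1,x_1)$ and $(g_2,x_2)$, and sum their ratio over $(h,y)$. We have

$$t(g_1-h)/t(g_2-h)=t(g_1-g_2)\langle g_1-g_2,\,g_2-h\rangle.\tag{6}$$

The other factors depend on $h$ only through $\bar h$. So the sum over each coset of $C$ vanishes unless $g_1-g_2\in C^\perp$. In that case $\bar g_1=\bar g_2$, and the factors $\tau$ cancel. The sum over $y$ is then $r\delta_{x_1x_2}$, because each $V_{pq}$ satisfies (II). The sum over $h$ is $|G|\delta_{g_1g_2}$.

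**Condition (III).** For $i\in E$ let $\Gamma_i=\sum_{\bar w=i}t(w)$. Translating $w$ by $z\in C^\perp\subseteq C$ gives $\Gamma_i=t(z)\langle z,i\rangle\Gamma_i$. By the uniqueness in (3),

$$\Gamma_i=0\quad(i\ne e),\qquad\Gamma_e=\Gamma.\tag{7}$$

Take three points $(g_\nu,x_\nu)$, $\nu=1,2,3$, and put $i_\nu=\bar g_\nu$. With $w=g_1+g_2-g_3-h$ we have

$$\frac{t(g_1-h)t(g_2-h)}{t(g_3-h)}=t(w)\,\frac{t(g_1-g_2)}{t(g_1-g_3)t(g_3-g_2)}.\tag{8}$$

Indeed, put $p=g_3-g_2$ and $q=g_3-g_1$. The left side is $t(w+p)t(w+q)/t(w+p+q)$, and both sides equal $t(w)\langle p,q\rangle^{-1}$.

In the left side of (III), first sum over $h$ in a fixed class $i_0\in E$. By (7) and (8), only

$$i_0=i_1+i_2+i_3+e$$

contributes, and there the sum of the factors $t(w)$ is $\Gamma$. For this class, (4) gives

$$\frac{\tau(i_1+i_0)\tau(i_2+i_0)}{\tau(i_3+i_0)}=\frac{\tau(i_2+i_3+e)\tau(i_1+i_3+e)}{\tau(i_1+i_2+e)}=\frac{\tau(i_1+i_2)}{\tau(i_1+i_3)\tau(i_3+i_2)}.$$

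It also gives $\phi(i_0)=\phi(i_1)+\phi(i_2)+\phi(i_3)$, so Lemma 2.3 evaluates the sum over $y$. Multiplying these identities yields (III) with constant $c^2\Gamma d=D$.

**Index.** The ratio of the entry (5) to its transposed entry is $\chi(g-h)$. Apply Lemma 2.2(1). ∎

## 4. Tensor factors

Call a subgroup $B\le G$ *nondegenerate* if $B\cap B^\perp=0$. Then $G=B\oplus B^\perp$. Sylow subgroups are nondegenerate.

Put $\rho=\log|u|$ and $\lambda_i=\log|\tau(i)|$, so that $\lambda_{i+e}=-\lambda_i$. If $r>4$, then $\rho\ne0$. When $r>4$ and $e\ne0$, call $\tau$ *generic* if $\rho$ and the $\lambda_i$, with one $i$ from each pair $\{i,i+e\}$, are linearly independent over $\mathbb Q$. Almost every $\tau$ is generic.

**Proposition 4.1.** *Let $W$ be given by (5). Suppose that we are in one of the following cases, and define $K\le G$ as indicated.*

- (a) *$r=1$, $\phi=0$, $\tau=1$, and $K=G$.*
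- (b) *$r=1$, $\phi=0$, $|E|=2$, $e\neq0$, $\lambda_0\ne0$, and $K=C$.*
- (c) *$r>4$, $\phi\ne0$, $\tau=1$, and $K=\{g:\phi(g)=0\}$.*
- (d) *$r>4$, $\phi\ne0$, $e\ne0$, $\tau$ is generic, and $K=C$.*

*Then $W$ is decomposable if and only if $K$ contains a nondegenerate subgroup $B$ with $1<|B|<|X|$.*

*Proof.* In every case $\tau$ and $\phi$ are constant on cosets of $K$. Given such a $B$, the matrix $W$ is therefore the tensor product of its restriction to $B^\perp\times Y$ and the matrix $(t(p-q))_{p,q\in B}$.

Conversely, suppose $W=W_1\otimes W_2$ on $X=X_1\times X_2$, with $|X_1|,|X_2|>1$.

*Step 1: one factor has entries of constant absolute value.* Let $\Lambda=\{\log|W(\alpha,\beta)/c|\}$. If the claim fails, then $\Lambda=S_1+S_2$ with $|S_1|,|S_2|\ge2$. The gap between the two largest elements of $\Lambda$ equals the corresponding gap in $S_1$ or in $S_2$. This gap is therefore the difference of at least two different pairs of elements of $\Lambda$.

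That is impossible in (a) and (b), where $|\Lambda|\le2$. It is also impossible in (c), where $\Lambda=\{3\rho,0,-\rho\}$.

In case (d),

$$\Lambda=\{\lambda_i+3\rho,\ \lambda_i-\rho:\phi(i)=0\}\cup\{\lambda_j:\phi(j)=1\}.$$

Fix $j$ with $\phi(j)=1$. Injective $\mathbb Q$-linear maps preserve sumset decompositions. So we may replace our independent numbers by independent numbers with $\rho$ and $\lambda_0$ very close to 3, $\lambda_j$ very close to 10, and the remaining ones very close to 0.

The two largest elements of $\Lambda$ are then $\lambda_0+3\rho$ and $\lambda_j$. By independence, the only other pair that could have the same difference is $(-\lambda_j,\,-\lambda_0-3\rho)$. But $-\lambda_0-3\rho\notin\Lambda$. This proves the claim.

*Step 2: finding the subgroup.* Say $|W_2|$ is constant, and take a fibre $F=\{x_1\}\times X_2$. Then $|W(\alpha,\beta)|=|\mu|$ for $\alpha,\beta\in F$. In each of the four cases, $|W((g,x),(h,y))|=|\mu|$ forces $g-h\in K$ and $x=y$. Hence

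$$F=(g_*+B)\times\{x\}$$

for some $g_*$ and $x$, and some subset $B\subseteq K$ with $0\in B$ and $|B|=|X_2|$.

For $p\in G$ define $\psi_p(h,y)=\langle p,h\rangle^{-1}$. If $p\in B$, then by (6) the ratio of rows $(g_*+p,x)$ and $(g_*,x)$ is a nonzero multiple of $\psi_p$. Both rows are indexed by points of $F$, so $\psi_p$ depends only on the $X_2$-coordinate. Taking products, the same holds for every $p$ in the subgroup generated by $B$.

Distinct characters are linearly independent, so this subgroup has at most $|X_2|=|B|$ elements. Thus $B$ is a subgroup. Finally, if $p\in B\cap B^\perp$, then $\psi_p$ is constant on $F$, and hence on $X$. So $p=0$, and $B$ is nondegenerate. ∎

## 5. Proofs of Theorems A and B

Let $m$ be even and $k\ge0$. Put $\zeta=\exp(2\pi\sqrt{-1}/4m)$ and $\omega=\exp(2\pi\sqrt{-1}/8)$. Take

$$G=\mathbb Z_{2m}\times\mathbb Z_4^k,\qquad t(g_0,\dots,g_k)=\zeta^{g_0^2+2g_0}\,\omega^{g_1^2+\dots+g_k^2},\qquad C=2G.$$

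The function $t$ is well defined, and its bicharacter $\zeta^{2g_0h_0}\omega^{2(g_1h_1+\dots+g_kh_k)}$ is nondegenerate.

Let $\varepsilon_0,\dots,\varepsilon_k$ be the standard generators of $G$. Then $C^\perp$ is generated by $m\varepsilon_0,2\varepsilon_1,\dots,2\varepsilon_k$, so it lies in $C$. We have $t(m\varepsilon_0)=(-1)^{1+m/2}$ and $t(2\varepsilon_j)=-1$ for $j\geq 1$. Therefore

$$e=(1+m/2,\,1,\dots,1)\in E=\mathbb Z_2^{k+1}.$$

The character $\chi(g)=\zeta^{4g_0}$ has order $m$. Theorem 3.1 now gives two families of spin models of index $m$.

- **Hadamard family.** Let $k\ge1$ and $r>4$. Then $e\ne0$, and we fix a nonzero $\phi$ with $\phi(e)=0$. This defines $W_\tau$, of size $2\cdot4^kmr$, with $2^k$ free parameters.
- **Circulant family.** Let $k=0$, $4\mid m$, $r=u=1$ and $\phi=0$. Then $e=1$. Taking $\tau(0)=z$ and $\tau(1)=z^{-1}$ gives the matrices in Theorem B.

**Proposition 5.1.** *Let $W$ belong to the Hadamard family with $\tau$ generic, or to the circulant family with $|z|\ne1$. Let $2^s$ be the largest power of $2$ dividing $m$. If a spin model $\widetilde W$ of index $\widetilde m$ satisfies $Z_{\widetilde W}=Z_W$, then $2^s\mid\widetilde m$.*

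*Proof.* Write $\alpha=(g,x)$ and $\beta=(h,y)$. We first show that

$$|W(\alpha,\beta)|\ \text{ determines }\ W(\alpha,\beta)^m.\tag{9}$$

By the hypothesis on $\tau$ or $z$, the absolute value determines the class $\bar g-\bar h$. When $\phi(g)=\phi(h)$, it also determines whether $x=y$. So it determines $\tau(g-h)V_{\phi(g)\phi(h)}(x,y)$ up to sign. Furthermore,

$$t(g)^m=(\sqrt{-1})^{\,g_0^2+2g_0+(m/2)(g_1^2+\dots+g_k^2)}$$

depends only on $\bar g$. Since $m$ is even, (9) follows.

Suppose $2^s\nmid\widetilde m$. Then $N=\operatorname{lcm}(\widetilde m,m/2)$ is an odd multiple of $m/2$. Applying (1) and Lemma 2.2(1) to $\widetilde W$ gives

$$Z_W(L_{jN})=\widetilde\mu^{\,4jN}Z_W(L'_{jN})\qquad(j\ge1).\tag{10}$$

Put $P(\alpha,\beta)=W(\alpha,\beta)^{2N}$. Since $\chi(g)^N=(-1)^{g_0}$,

$$\big(W(\alpha,\beta)W(\beta,\alpha)\big)^N=(-1)^{g_0-h_0}P(\alpha,\beta).$$

With $\kappa=(\widetilde\mu/\mu)^{4N}$, equations (1) and (10) give

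$$\sum_{\alpha,\beta}P(\alpha,\beta)^j=\sum_{\alpha,\beta}\big(\kappa(-1)^{g_0-h_0}P(\alpha,\beta)\big)^j\qquad(j\ge1).$$

Power sums determine a finite multiset of nonzero numbers. So the multisets $\{P(\alpha,\beta)\}$ and $\{\kappa(-1)^{g_0-h_0}P(\alpha,\beta)\}$ coincide. Comparing their largest absolute values gives $|\kappa|=1$.

Since $m\mid2N$, (9) shows that two values of $P$ with the same absolute value are equal. Hence

$$\kappa(-1)^{g_0-h_0}P(\alpha,\beta)=P(\alpha,\beta)\qquad\text{for all }\alpha,\beta.$$

Taking $g_0-h_0=0$ and then $g_0-h_0=1$ gives $\kappa=1$ and $\kappa=-1$, a contradiction. ∎

**Proof of Theorem A.** By (1), $Z_{W_\tau}$ determines the multiset $\{(\mu W_\tau(\alpha,\beta))^2\}$. For $i\in E$, choose $g,g'$ in the classes $i$ and $i+e$. Then

$$\frac{W_\tau((g,x),(0,y))^2}{W_\tau((g',x),(0,y))^2}=\frac{t(g)^2}{t(g')^2}\,\tau(i)^4.$$

So the invariant leaves only finitely many possibilities for each $\tau(i)$. This proves part 1.

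Now let $\tau$ be generic. Part 2 follows from Proposition 5.1 and Lemma 2.2(3).

For part 3, apply Proposition 4.1(d). If $m$ is not a power of 2, then $C=2G$ contains a nonzero Sylow subgroup of odd order, so $W_\tau$ is decomposable. If $m$ is a power of 2, then $G$ is a 2-group. A nondegenerate $B\subseteq2G$ is a direct summand, so $B=2B$, and hence $B=0$. ∎

**Proof of Theorem B.** Apply Lemma 2.2(3) to a model of least index with a given invariant. This shows that every essential index is a power of 2. The value 1 is attained by the Potts model, and all higher powers by Theorem A.

The invariant determines the size. So by Lemma 2.2(2), a model of even essential index $m$ has size at least $2m$. For $m=2^s\ge4$ and $|z|\neq1$, the circulant models have size $2m$ and index $m$. Their essential index is $m$ by Proposition 5.1. They are indecomposable by Proposition 4.1(b), because a cyclic 2-group has no proper nonzero direct summand. ∎

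## 6. Proof of Theorem C

### The Ikuta–Munemasa models as instances of (5)

In both cases $C$ has index 2, $\phi$ is the quotient map, $e=0$ and $\tau=1$.

For $W_{H,u,a}$, identify $(i,\ell)$ with $g=i+m\ell$ and take

$$G=\mathbb Z_{m^2},\qquad t(g)=a^{g^2+mg},\qquad C=2G.\tag{11}$$

For all integers $i,\ell$ we have $t(i+m\ell)=a^{2mi\ell+i^2+mi}$, because $\ell^2+\ell$ is even. Here $C^\perp=\{0,m^2/2\}\subseteq C$, and $t(m^2/2)=(-1)^{(m/2)(m/2+1)}=1$. So $e=0$.

For $W'_{H,u,b}$, write $b^m=\eta^\nu$ and take

$$G=\mathbb Z^2/\big(\mathbb Z(0,m)+\mathbb Z(m,-2\nu)\big),\qquad t(i,\ell)=\eta^{i\ell}b^{i^2},\qquad C=\{(i,\ell):i\text{ even}\}.\tag{12}$$

Direct substitution shows that $t$ is well defined. The pairs with $0\le i,\ell<m$ form a transversal. The bicharacter

$$\langle(i,\ell),(j,\ell')\rangle=\eta^{i\ell'+j\ell}b^{2ij}$$

is nondegenerate, as one sees by pairing with $(0,1)$ and then with $(1,0)$. Finally, $t=1$ on $C^\perp=\{0,(0,m/2)\}\subseteq C$, so $e=0$.

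### Part 1

In (11), replace $t$ by $t_1(g)=a^{g^2+(m^2/2)g}$. This is $t$ times a character, and $t_1(m^2/2)=a^{m^4/2}=1$. So again $e=0$, and Theorem 3.1 gives a spin model with the same $D$ as $W_{H,u,a}$. Its index is 2, since $t_1(g)/t_1(-g)=(-1)^g$. By Lemma 2.1 it has the same invariant as $W_{H,u,a}$.

If $4\mid m$, the same argument applies to $t_0(g)=a^{g^2}$, because $t_0(m^2/2)=a^{m^4/4}=1$. The resulting model is symmetric.

Abelian group models have essential index 1 (compare [J3]). Indeed, $\chi$ is trivial on elements of order 2, so $\chi=\psi^2$ for some character $\psi$. Then $t/\psi$ defines a symmetric model, and Lemma 2.1 applies.

The remaining models in the list are symmetric. Under tensor products the invariants multiply, and the index is the least common multiple of the indices. This proves part 1.

### Part 2

In the two identifications below, nondegeneracy of the bicharacter is automatic. A nonzero element of its radical would give two proportional rows, contradicting (II).

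Let $r=1$ and put $v=Hu^{-3}=\pm u$. Then $v^4=1$ and $V_{ij}=u^3v^{(i-j)^2}$. So $W_{H,u,a}$ is the abelian group model of $t(g)v^{g^2}$ on $\mathbb Z_{m^2}$. Likewise, $W'_{H,u,b}$ is the abelian group model of (12) with $b$ replaced by $bv$.

Let $r=2$, so that $u^8=-1$. By [IM, Lemma 4.5], equivalent Hadamard matrices give the same models up to relabelling and a scalar. We may therefore take $Y=\{0,1\}$ and $H=\begin{pmatrix}1&-1\\1&1\end{pmatrix}$. With $\theta=u^{-3}$ we have $\theta^4=-u^{-4}$ and $\theta^8=-1$. Hence

$$V_{pq}(x,y)=u^3\,\theta^{(p+2x-q-2y)^2}\qquad(p,q,x,y\in\{0,1\}).$$

For either (11) or (12), write $C^\perp=\{0,z_0\}$ and define

$$\widetilde G=\{(g,j)\in G\times\mathbb Z_8:\ j\equiv\phi(g)\bmod2\}\big/\{0,(z_0,4)\},\qquad \widetilde t(g,j)=t(g)\,\theta^{j^2}.$$

Adding $(z_0,4)$ multiplies the two factors of $\widetilde t$ by $(-1)^{\phi(g)}$ and $(-1)^j$, so $\widetilde t$ is well defined. The map $(g,x)\mapsto(g,\phi(g)+2x)$ is a bijection $G\times Y\to\widetilde G$. Under it the model becomes $u^3\,\widetilde t(\alpha-\beta)$. This proves part 2.

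### Part 3

The case $r=4$ is in [IM, §6]. For $r\le2$, Proposition 4.1(a) says that the model is decomposable exactly when the group found in part 2 has a proper nonzero nondegenerate subgroup. For $r>4$, Proposition 4.1(c) asks instead for a nonzero nondegenerate subgroup of $C$.

If $m$ is not a power of 2, a Sylow subgroup of odd order works in both situations. So let $m$ be a power of 2.

*The model $W_{H,u,a}$ with $r=1$ or $r>4$.* The group is a cyclic 2-group, so the model is indecomposable.

*The model $W'_{H,u,b}$ with $r=1$ or $r>4$.* We examine the nondegenerate subgroups of (12).

Suppose $b^{2m}\ne1$, and let $M$ be the order of $b^2$, so that $m<M\le m^2/2$. For $g=(1,0)$, both the character $\langle g,\cdot\rangle$ and the number $\langle g,g\rangle=b^2$ have order $M$. Thus $\mathbb Zg$ is nondegenerate of order $M$, and $B=(\mathbb Zg)^\perp$ is nondegenerate and nonzero. If $(j,\ell)\in B$, then $\eta^\ell b^{2j}=1$. This gives $b^{2mj}=1$, so $j$ is even. Hence $B\subseteq C$.

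Suppose $b^{2m}=1$. Then $G=\mathbb Z_m^2$, and every proper nonzero direct summand is cyclic of order $m$. An element $g=(i,\ell)$ generates a nondegenerate subgroup of order $m$ exactly when

$$\langle g,g\rangle^{m/2}=b^{mi^2}\ne1.$$

This never happens for $g\in C$. It happens for some $g\in G$ exactly when $b^m\ne1$.

So for $r>4$ the model is indecomposable exactly when $b^{2m}=1$. For $r=1$ we replace $b$ by $bv=\pm bu$, and the condition is $(bu)^m=1$.

*Both models with $r=2$.* If $m=2$, then $|\widetilde G|=8$. An element $(g,1)$ with $\phi(g)=1$ satisfies $4(g,1)=(0,4)\ne0$. So $\widetilde G$ is cyclic, and the model is indecomposable.

If $m\ge4$, then $\widetilde G$ has order $2m^2$ and exponent dividing $m^2$. It is therefore neither cyclic nor of square order. By Wall [W], a finite abelian 2-group with a nondegenerate symmetric bicharacter is an orthogonal sum of cyclic groups and groups $\mathbb Z_{2^j}^2$. Hence $\widetilde G$ has at least two orthogonal summands, and the model is decomposable. ∎
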